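\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dk}{D_{\mathrm{keep}}}
\newcommand{\Da}{D_{\mathrm{any}}}

\title{Survival and Extinction of Opinion Domains\\ on Geometric Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider majority dynamics on geometric inhomogeneous random graphs (GIRGs) of dimension $d$, power-law exponent $\tau>2$ and average degree $\Theta(k)$. Initially, the vertices in a convex domain of radius $R$ hold one opinion and all other vertices hold the opposite one. Bierwirth and Lengler observed in simulations that small domains disappear while large domains stop shrinking. They supported this by an analysis of a mean-field model, in which the neighborhoods are resampled at every step.

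We prove both observations for the graph itself. First, for every $k>0$, a large domain keeps all but a vanishing fraction of its vertices forever. This holds for every update order and every way of breaking ties. Second, we bound the critical radius. In dimension one it is $k^{1/(2(\tau-2))+o(1)}$, in units of the shortest connection range. In higher dimensions it lies between $k^{1/(2s)-o(1)}$ and $k^{1/s+o(1)}$, where $s=\min\{1,d(\tau-2)\}$.
\end{abstract}

\section{Introduction}
We study whether a local minority can hold out in a network whose vertices follow their neighbors. Let $G=(V,E)$ be a graph in which every vertex is blue or red. In \emph{majority dynamics}, a vertex that is updated takes the color of the majority of its neighbors. The rule is used as a model of conformity in social networks and of a ferromagnet at zero temperature.

\subsection{Previous work}
On random graphs without geometry, majority dynamics tends to remove the minority. Results of this kind are known for Erd\H{o}s--R\'enyi graphs of large degree~\cite{BCOTT16} and for random regular graphs~\cite{GZ18}; see also the recent work~\cite{GS26}. On lattices the outcome depends on how ties are treated. A blue square in $\mathbb{Z}^2$ never changes if tied vertices keep their color. If ties are broken at random, a square of side $R$ disappears in time of order $R^2$~\cite{FSS02,LST14}.

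\emph{Geometric inhomogeneous random graphs} (GIRGs), introduced by Bringmann, Keusch and Lengler~\cite{BKL19}, combine geometry with power-law degrees. Their one-dimensional case corresponds to hyperbolic random graphs. A GIRG has edges of all lengths. Hence even the interior of a large domain is joined to the outside, and it is not clear that the domain can persist.

Bierwirth and Lengler~\cite{BL26} simulated sequential majority dynamics on GIRGs, starting from a blue square in a red background. Small squares vanished. Large squares became rounder and then stopped shrinking, and the critical size decreased with the power-law exponent. To explain this \emph{arrested coarsening}, they analyzed a mean-field model of large average degree, in which every vertex receives fresh independent neighbors at every step. They proved that a half-space survives in this model. Balls do not survive in it, but they erode at a speed that tends to zero with the curvature. The authors argued informally that such a small speed should become exactly zero on the actual graph. To our knowledge, no proof of this hypothesis was known.

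\subsection{Our results}
We use the model of~\cite{BL26}, with all lengths divided by $k^{1/d}$.

\begin{definition}[GIRG]
Let $d\ge1$, $\tau>2$ and $k>0$. Let $\T$ be the $d$-dimensional torus of side $\Lambda=(n/k)^{1/d}$, with Euclidean distance $|x-y|$. Each of $n$ vertices $v$ independently draws a uniform position $x_v\in\T$ and an independent weight $w_v\ge1$ with density $(\tau-1)w^{-\tau}$. Distinct vertices $u,v$ are adjacent if and only if $|x_u-x_v|^d\le w_uw_v$.
\end{definition}

Thus there are $k$ vertices per unit volume, and the average degree is $\Theta(k)$. Fix a convex body $\Omega$ in the unit ball of $\mathbb{R}^d$, for example a cube. Throughout the paper we assume $R\ge2$ and $\Lambda\ge20R$. The initial blue set is
\[
A=\{v: x_v\in R\Omega\},\qquad\text{so that}\qquad \E|A|=k\,\vol(\Omega)R^d .
\]
We allow arbitrary update orders, including the sequential and the synchronous one; Section~\ref{sec:dyn} gives the definition. Let $\Dk$ be the set of vertices that change color in at least one run in which tied vertices keep their color. This is the tie rule of~\cite{BL26}. Let $\Da$ be the corresponding set when ties may be broken arbitrarily. Put
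\[
\gamma=d(\tau-2),\qquad s=\min\{1,\gamma\},\qquad
\sigma=\begin{cases}\gamma&\text{if }d=1,\\ s&\text{if }d\ge2.\end{cases}
\]

\paragraph*{Result I: survival of large domains.}
Our first theorem proves the hypothesis of~\cite{BL26}. It does not require the average degree to be large.

\begin{theorem}[Arrested coarsening]\label{thm:survive}
Let $d\ge1$, $\tau>2$ and $k>0$.
\begin{enumerate}[label=(\roman*)]
\item There is a constant $C=C(d,\tau)$ such that $\E|\Dk|\le Ck^2R^{d-s}\log^2R$.
\item Fix $k$ and $K\ge1$. As $R\to\infty$, uniformly in $n$,
\[
\E\bigl|\{v\in\Da:|x_v|\le KR\}\bigr|=o(R^d).
\]
\end{enumerate}
\end{theorem}

By (i), the expected fraction of the domain that is ever lost is $O(kR^{-s}\log^2R)$. In particular a large square stays a square, up to a vanishing fraction of its vertices. The rounding seen in the simulations is therefore a finite-size effect. Part (ii) shows that the phenomenon does not come from the tie rule, in contrast to the situation on $\mathbb{Z}^2$.

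\begin{corollary}\label{cor:macro}
Fix $k>0$ and let $R=\Theta(\Lambda)$. With probability tending to $1$ as $n\to\infty$, the following holds in every run and under every tie rule: at all times, both colors are held by $\Theta(n)$ vertices.
\end{corollary}

\paragraph*{Result II: the critical radius.}
We next ask how large the domain has to be when $k$ is large. A \emph{sweep} is a time interval in which every vertex is updated.

\begin{theorem}[Extinction of small domains]\label{thm:extinct}
There are constants $c,C,k_0>0$, depending on $d$ and $\tau$, with the following property. Suppose that $k\ge k_0$ and $R^{2\sigma}\le ck/\log k$. Then, with probability at least $1-1/k$, every run under every tie rule is entirely red after $CR^{1+\sigma}$ sweeps.
\end{theorem}

In dimension one the exponent in this theorem is optimal.

\begin{theorem}[Survival in dimension one]\label{thm:one}
Let $d=1$, $\Omega=[-1,1]$ and $\varepsilon>0$. Suppose that $R\ge k^{1/(2(\tau-2))+\varepsilon}$ and that $n$ is sufficiently large in terms of $k$ and $R$. Then $|A\cap\Dk|=o(|A|)$ with probability tending to $1$ as $k\to\infty$.
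\end{theorem}

For $d=1$, the process therefore has a phase transition at $R=k^{1/(2(\tau-2))+o(1)}$. Below this radius the domain is lost entirely, and above it almost all of the domain is kept. For $d\ge2$, Theorems~\ref{thm:survive} and~\ref{thm:extinct} place the transition between $k^{1/(2s)}$ and $k^{1/s}$, up to logarithmic factors. We do not determine the exponent in this case.

\subsection{Strategy}
\paragraph*{Known techniques and our contribution.}
The number of bichromatic edges is the classical potential function of majority dynamics~\cite{GO80,GH00,TT15}. Sets in which every vertex has at least half of its neighbors inside are the cohesive sets of Morris~\cite{Morris00}. It is also known that GIRGs have small geometric cuts~\cite{BKL19}. Theorem~\ref{thm:survive}(i) is a short combination of these three ideas.

The other results need more. A tied vertex can flip at no cost in potential, so the potential does not control arbitrary ties. For them we show that almost every vertex is within bounded graph distance of a set that can never change. The proof is a finite version of an argument from percolation theory, which combines a local insertion with mass transport~\cite{BLPS99,LS99}. The potential is also too weak for Theorem~\ref{thm:one}, since it gives survival only for $R>k^{1/s}$. There we stop the boundary of the domain at favorable fluctuations of the vertex density. Building a stationary barrier from favorable spots is a familiar method for interfaces in random media~\cite{DDS11}. The additional difficulty here is that one barrier must hold vertices of all weights at once.

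\paragraph*{Proof sketch for the critical radius.}
Consider a vertex of small weight on the boundary of a blue ball of radius $R$. Its expected numbers of red and blue neighbors differ by about $kR^{-\sigma}$. This excess has two sources: the curvature of the ball, if $d\ge2$, and the hubs far outside it. The random fluctuation of the difference has order $\sqrt k$.

If $kR^{-\sigma}$ is well above $\sqrt k$, the excess wins at all vertices simultaneously, and the domain is removed layer by layer. If it is well below $\sqrt k$ and $d=1$, the boundary soon meets a place where the fluctuation points the other way. We show that such a place holds all vertices of weight at most $\sqrt{\log k}$. A heavier vertex is safe once it is slightly further inside. The heavier vertices that are not safe are too few to affect the others.

\subsection{Related work}
Bootstrap percolation, in which infected vertices never recover, has been analyzed on hyperbolic random graphs~\cite{CF16} and on GIRGs~\cite{KL16}. H\"aggstr\"om~\cite{Hag02} showed that zero-temperature dynamics on sparse Erd\H{o}s--R\'enyi graphs is trapped by small subgraphs before it reaches a ground state. Small traps exist in GIRGs as well, but they contain only a small fraction of the vertices. Theorem~\ref{thm:survive}(ii) shows that they nevertheless hold almost the whole domain.

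\paragraph*{Organization.}
Section~\ref{sec:dyn} defines the process and proves a deterministic lemma. Section~\ref{sec:struct} states four structural results on GIRGs, from which we derive the theorems in Section~\ref{sec:derive}. The four results are proved in Sections~\ref{sec:cut}--\ref{sec:pin}. Section~\ref{sec:concl} lists open questions, and the appendix collects the standard tools that we use.

\section{Majority dynamics}\label{sec:dyn}
For $S\subseteq V$, let $\deg_S(v)$ be the number of neighbors of $v$ in $S$. Let $\cut(S)$ be the number of edges between $S$ and $V\setminus S$.

\begin{definition}[Run]
A run is given by an arbitrary sequence of sets $U_1,U_2,\ldots\subseteq V$. At step $t$, every $v\in U_t$ takes the color held by more than half of its neighbors after step $t-1$. If a non-isolated $v\in U_t$ sees both colors equally often, its new color is chosen by the tie rule. Isolated vertices and vertices outside $U_t$ do not change.
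\end{definition}

In~\cite{BL26}, each $U_t$ consists of one uniformly random vertex.

Call $S$ \emph{stable} if $\deg_S(v)\ge\deg(v)/2$ for all $v\in S$. Call it \emph{firm} if $\deg_S(v)>\deg(v)/2$ for all non-isolated $v\in S$. For example, every connected component is firm. Both properties are preserved under unions. Hence every $T\subseteq V$ has a largest stable subset $T^\circ$ and a largest firm subset $T^\bullet$.

\begin{lemma}[Peeling]\label{lem:peel}
Let $T\subseteq V$ be initially monochromatic. Then
\begin{enumerate}[label=(\roman*)]
\item $T^\circ\cap\Dk=\emptyset$ and $|T\setminus T^\circ|\le\cut(T)$;
\item $T^\bullet\cap\Da=\emptyset$ and $\cut(T^\bullet)\le\cut(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on time, a monochromatic stable set never changes when ties are kept. Likewise, a monochromatic firm set never changes under any tie rule.

Removing a vertex $v$ from a set $S$ changes $\cut(S)$ by $2\deg_S(v)-\deg(v)$. Start with $S=T$, and repeatedly remove a vertex with $\deg_S(v)<\deg(v)/2$. No vertex of $T^\circ$ is ever removed, so the procedure ends at $T^\circ$. Each removal lowers the cut by at least one, which gives (i).

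For (ii), remove instead non-isolated vertices with $\deg_S(v)\le\deg(v)/2$. This procedure ends at $T^\bullet$ and never increases the cut.
\end{proof}

\section{Structural results for GIRGs}\label{sec:struct}
Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$ and $\tau$. Let $\omega_d$ be the volume of the unit ball. Let $B(x,\rho)$ be the closed ball of radius $\rho$ around $x$, and put $B_\rho=B(0,\rho)$. For a position $x$, a weight $w$ and $F\subseteq\T$, define
\[
\varphi_w(z)=\min\bigl\{1,(w/z^d)^{\tau-1}\bigr\},\qquad
\nu_{x,w}(F)=k\int_F\varphi_w(|y-x|)\,dy .
\]
Suppose that $v$ has position $x$ and weight $w$. Then each other vertex is independently a neighbor of $v$ located in $F$ with probability $\nu_{x,w}(F)/n$. Integration gives
\begin{equation}\label{eq:degree}
k\omega_d\le\nu_{x,w}(\T)\le\lambda w,\qquad\text{where }\lambda=k\omega_d\frac{\tau-1}{\tau-2}.
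\end{equation}

\begin{proposition}[Small cuts]\label{prop:cut}
Let $\Omega'\subseteq\mathbb{R}^d$ be a convex body in the ball of radius $K\ge1$. Let $T$ be the set of vertices located in the projection of $R\Omega'$ to $\T$. Then
\[
\E[\cut(T)]\le C_Kk^2R^{d-s}\log^2R,
\]
where $C_K$ depends only on $d$, $\tau$ and $K$.
\end{proposition}

Call a vertex $v$ \emph{$L$-free} if the set of vertices within graph distance $L$ of $v$ contains no nonempty firm set.

\begin{proposition}[Firm sets are everywhere]\label{prop:free}
For every $k>0$ and $\delta>0$ there is an $L$, independent of $n$, such that a given vertex is $L$-free with probability at most $\delta$.
\end{proposition}

\begin{proposition}[Shrinking barriers]\label{prop:barrier}
Under the assumptions of Theorem~\ref{thm:extinct}, there is a constant $c_1>0$ such that, with $h=c_1R^{-\sigma}$, the following hold with probability at least $1-1/k$.
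\begin{enumerate}[label=(\roman*)]
\item No vertex in $B_R$ is isolated.
\item For every $\rho\in\{R,R-h,R-2h,\ldots\}\cap[0,R]$, every non-isolated vertex $v$ with $|x_v|\ge\rho-h$ has more than half of its neighbors outside $B_\rho$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Pinning]\label{prop:pin}
Under the assumptions of Theorem~\ref{thm:one}, suppose also that $R\le k^{2/s}$. With probability tending to $1$, there is a firm set $S\subseteq A$ with $|A\setminus S|=o(kR)$.
\end{proposition}

\section{Derivation of the main theorems}\label{sec:derive}
\begin{proof}[Proof of Theorem~\ref{thm:survive}]
Lemma~\ref{lem:peel}(i), applied to $A$ and to $V\setminus A$, gives $|\Dk|\le2\cut(A)$. Part (i) now follows from Proposition~\ref{prop:cut}.

For (ii), let $T$ be either $A$ or $\{v:|x_v|\le KR\}\setminus A$. In both cases $T$ is initially monochromatic and $\E|T|=O(R^d)$. Proposition~\ref{prop:cut} gives $\E[\cut(T)]=o(R^d)$. By Lemma~\ref{lem:peel}(ii), it suffices to prove $\E|T\setminus T^\bullet|=o(R^d)$.

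Let $W_0$ be the set of vertices of $T\setminus T^\bullet$ that have a neighbor outside $T\setminus T^\bullet$. Then
\[
|W_0|\le\cut(T)+\cut(T^\bullet)\le2\cut(T).
\]
Let $W_i$ be the set of vertices within distance $i$ of $W_0$ in the subgraph induced by $T$. We claim that
\begin{equation}\label{eq:Wi}
\E|W_i|=o(R^d)\qquad\text{for every fixed }i .
\end{equation}
Indeed, for every $M$,
\[
|W_{i+1}|\le(M+1)|W_i|+\sum_{u\in T}\deg(u)\mathbf{1}_{\deg(u)>M}.
\]
By translation invariance, the graph is independent of the position of any one given vertex. The last sum therefore has expectation $\E|T|\cdot\E[\deg(u)\mathbf{1}_{\deg(u)>M}]$. Given $w_u$, the degree of $u$ is binomial with mean at most $\lambda w_u$. Splitting at $w_u=M^{1/4}$, we obtain
\[
\E[\deg(u)\mathbf{1}_{\deg(u)>M}]\le\lambda\,\E[w_u\mathbf{1}_{w_u>M^{1/4}}]+\frac{\lambda M^{1/4}+\lambda^2M^{1/2}}{M}.
\]
As $\tau>2$, this tends to $0$ when $M\to\infty$, uniformly in $n$. Hence \eqref{eq:Wi} follows by induction on $i$.

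Fix $\delta>0$ and take $L$ from Proposition~\ref{prop:free}. Suppose that $v\in T\setminus T^\bullet$ is not $L$-free. The vertices within distance $L$ of $v$ cannot all lie in $T\setminus T^\bullet$, because every firm subset of $T$ is contained in $T^\bullet$. So some path of length at most $L$ from $v$ leaves $T\setminus T^\bullet$, which means that $v\in W_L$. Using translation invariance again,
\[
\E|T\setminus T^\bullet|\le\delta\,\E|T|+\E|W_L| .
\]
Since $\delta$ is arbitrary, \eqref{eq:Wi} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:macro}]
With probability tending to $1$, both colors start with $\Theta(n)$ vertices. Choose a constant $K$ such that $B_{KR}=\T$. Theorem~\ref{thm:survive}(ii) and Markov's inequality show that $|\Da|=o(n)$ with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extinct}]
Assume the conclusions of Proposition~\ref{prop:barrier}. All isolated vertices are then red. Suppose that at some time all blue vertices lie in $B_\rho$, where $\rho$ is one of the radii in the proposition. Initially this is true with $\rho=R$.

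From that time on, every vertex with $|x_v|\ge\rho-h$ is red after each of its updates. Hence the blue vertices stay in $B_\rho$, and after one sweep they all satisfy $|x_v|<\rho-h$. No blue vertex is left after $\lceil R/h\rceil=O(R^{1+\sigma})$ sweeps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
With probability tending to $1$ we have $|A|=(2+o(1))kR$. If $R\le k^{2/s}$, apply Proposition~\ref{prop:pin} and Lemma~\ref{lem:peel}. If $R>k^{2/s}$, then Theorem~\ref{thm:survive}(i) gives
\[
\E|\Dk|\le CkR\cdot R^{-s/2}\log^2R=o(kR),
\]
and we conclude by Markov's inequality.
\end{proof}

\section{Proof of the cut estimate (Proposition~\ref{prop:cut})}\label{sec:cut}
The logarithm of a weight is exponential with rate $\tau-1$. Two vertices at distance $z$ are therefore adjacent with probability
\[
\psi(z)=\Pr[w_uw_v\ge z^d]=
\begin{cases}1&\text{if }z\le1,\\ z^{-d(\tau-1)}\bigl(1+d(\tau-1)\log z\bigr)&\text{if }z>1.\end{cases}
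\]
Fix a displacement $y\in[-\Lambda/2,\Lambda/2]^d$. Consider the positions $x$ in the projection of $R\Omega'$ for which $x+y$ is outside this projection. Their volume is at most $\vol(R\Omega'\setminus(R\Omega'-y))$. By convexity, this is at most $C_KR^{d-1}\min\{|y|,R\}$. Since $n(n-1)/\Lambda^{2d}\le k^2$,
\[
\E[\cut(T)]\le C_Kk^2R^{d-1}\int_0^\infty z^{d-1}\psi(z)\min\{z,R\}\,dz .
\]
The integral is at most a constant times
\[
1+\int_1^Rz^{-\gamma}(1+\log z)\,dz+R\int_R^\infty z^{-1-\gamma}(1+\log z)\,dz\le CR^{1-s}\log^2R .
\]
This proves the proposition.\qed

\section{Proof that firm sets are everywhere (Proposition~\ref{prop:free})}\label{sec:free}
The idea is to insert a small firm clique next to an $L$-free vertex. The inserted clique is then the nearest one for about $L$ vertices. Only an $O(1/L)$ fraction of the vertices can be next to such a clique, so $L$-free vertices must be rare.

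For a vertex $v$, let
\[
Q(v)=\bigl\{u:|x_u-x_v|\le\tfrac12+(2w_u)^{1/d}\bigr\}.
\]
This set contains $v$, and $\E|Q(v)|\le1+Ck$. Fix $m\ge3$, independent of $n$, such that $\Pr[|Q(v)|>m-2]\le\delta/2$. Call $v$ \emph{exposed} if it is $L$-free and $|Q(v)|\le m-2$. It suffices to show that, for $L\ge3$,
\begin{equation}\label{eq:exposed}
\Pr[v\text{ is exposed}]\le C'/L,
\end{equation}
where $C'$ depends on neither $n$ nor $L$.

\paragraph*{An enlarged graph.}
Add a set $Z$ of $m$ new vertices, with independent positions in the same torus and independent weights. Call the resulting graph $G^+$. A \emph{plug} is a clique of $m$ vertices, all of which have degree at most $2m-3$ in $G^+$. A plug that is disjoint from $Z$ is a firm set of $G$, because each of its vertices has $m-1$ neighbors inside it.

Let $P$ be the union of all plugs. Assign every vertex whose component meets $P$ to a nearest vertex of $P$ in $G^+$. If there are several, take the one of smallest weight. Call a vertex of $P$ \emph{popular} if at least $L/(12m)$ vertices are assigned to it. Call a plug \emph{marked} if it contains a popular vertex or a neighbor of one.

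\paragraph*{Few plugs are marked.}
There are at most $12m(n+m)/L$ popular vertices. Each of them has fewer than $2m$ vertices in its closed neighborhood. Every vertex lies in fewer than $2^{2m}$ plugs. Hence there are at most $24m^22^{2m}(n+m)/L$ marked plugs. The $n+m$ vertices are exchangeable, and $\binom{n+m}{m}\ge(n+m)n^{m-1}/m!$. Therefore
\begin{equation}\label{eq:marked}
\Pr[Z\text{ is a marked plug}]\le\frac{24m^22^{2m}m!}{L\,n^{m-1}} .
\end{equation}

\paragraph*{Exposed vertices produce marked plugs.}
For $v\in V$, let $\mathcal{E}_v$ be the event that all vertices of $Z$ have weight at most $2$ and lie in $B(x_v,1/2)$. Given $G$, its probability is $(\kappa/n)^m$, where $\kappa=k\omega_d2^{-d}(1-2^{1-\tau})$.

Suppose that $v$ is exposed and that $\mathcal{E}_v$ occurs. Then $Z$ is a clique, all of its vertices are adjacent to $v$, and all of its neighbors in $V$ lie in $Q(v)$. Thus $Z$ is a plug. We show that it is marked.

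The component of $v$ in $G$ is firm and $v$ is $L$-free, so this component contains a vertex at distance more than $L$ from $v$. In particular, at least $\lfloor L/3\rfloor$ vertices $u$ are at distance less than $\lfloor L/3\rfloor$ from $v$ in $G$. Such a vertex $u$ is within distance $L/3$ of $Z\subseteq P$ in $G^+$. Let $z$ be the vertex to which $u$ is assigned.

Suppose that $z\notin Z$. A shortest path from $u$ to $z$ meets $P$ only in $z$, so it is a path in $G$. Hence $z$ is within distance $2L/3$ of $v$ in $G$. If a plug containing $z$ were disjoint from $Z$, it would be a firm set of $G$ within distance $2L/3+1\le L$ of $v$. This is impossible. So such a plug meets $Z$, and $z$ is a neighbor of $Z$.

We have shown that at least $\lfloor L/3\rfloor\ge L/6$ vertices are assigned to $Z$ or to neighbors of $Z$. There are fewer than $2m$ such targets. One of them is therefore popular, and $Z$ is marked.

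Finally, if $\mathcal{E}_v$ and $\mathcal{E}_{v'}$ both occur, then $|x_v-x_{v'}|\le1$ and so $v'\in Q(v)$. Thus $\mathcal{E}_v$ can occur for at most $m$ exposed vertices at the same time. Summing over $v$, we obtain
\[
n\,\Pr[v\text{ is exposed}]\,(\kappa/n)^m\le m\,\Pr[Z\text{ is a marked plug}] .
\]
Together with \eqref{eq:marked}, this proves \eqref{eq:exposed}.\qed

\section{Proof of the barrier estimate (Proposition~\ref{prop:barrier})}\label{sec:barrier}
We first bound the expected excess of outer neighbors.

\begin{lemma}\label{lem:margin}
There are constants $c_0,c_1>0$ such that the following holds with $h=c_1R^{-\sigma}$. If $0\le\rho\le R$, $|x|\ge\rho-h$ and $w\ge1$, then $\nu=\nu_{x,w}$ satisfies
\[
\nu(\T)-2\nu(B_\rho)\ge2c_0R^{-\sigma}\nu(\T).
\]
\end{lemma}
\begin{proof}
We treat three cases.

\emph{Case I: $|x|\ge4R$.} The ball $B(x,3R)$ contains three balls of radius $R$ with disjoint interiors. All points of $B_\rho$ are at distance at least $3R$ from $x$. Since $\varphi_w$ is nonincreasing, $\nu(B_\rho)\le\nu(\T)/4$.

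\emph{Case II: $|x|<4R$ and $w\ge(5R)^d$.} The density of $\nu$ is constant on $B(x,5R)$, and this ball contains $B_\rho$. Hence $\nu(B_\rho)\le\nu(\T)/5$.

\emph{Case III: $|x|<4R$ and $w<(5R)^d$.} Since $\Lambda\ge20R$, we may use Euclidean coordinates on $B_{10R}$. Let $B'=2x-B_\rho$ be the reflection of $B_\rho$ through $x$. Then $\nu(B')=\nu(B_\rho)$, and so
\begin{equation}\label{eq:reflect}
\nu(\T)-2\nu(B_\rho)=\nu\bigl(\T\setminus(B_\rho\cup B')\bigr)-\nu(B_\rho\cap B').
\end{equation}
Let $e=x/|x|$, or let $e$ be any unit vector if $x=0$. The set $B_\rho\cap B'$ lies in the slab $|\langle y-x,e\rangle|\le h$. As $d(\tau-1)>d-1$,
\begin{equation}\label{eq:slab}
\nu(B_\rho\cap B')\le Chkw^{(d-1)/d}\le Chkw .
\end{equation}

We claim that the first term on the right of \eqref{eq:reflect} is at least $c_2kwR^{-\sigma}$, where $c_2>0$ is a constant that does not depend on $c_1\le1/20$. The annulus $5R<|y-x|\le6R$ avoids both balls. Its measure is at least
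\[
ckR^d\bigl(w/(6R)^d\bigr)^{\tau-1}\ge c'kwR^{-\gamma}.
\]
This proves the claim if $\sigma=\gamma$.

Otherwise $d\ge2$ and $\sigma=1$. Put $\ell=w^{1/d}\ge1$, and consider the points
\[
y=x+te+y'\qquad\text{with}\qquad y'\perp e,\quad|t|\le\frac{\ell}{20R},\quad\frac{\ell}{2}\le|y'|\le\frac{3\ell}{4}.
\]
Since $|x|+t\ge\rho-h-|t|$, we have
\[
\rho^2-(|x|+t)^2\le2\rho(h+|t|)\le\ell/5<|y'|^2 .
\]
Thus $y\notin B_\rho$. The set of these points is symmetric about $x$, so it avoids $B'$ as well. It lies in $B(x,\ell)$, where $\varphi_w=1$, and hence has measure at least $ck\ell^d/R=ckw/R$. This proves the claim.

Now choose $c_1\le1/20$ so small that the bound in \eqref{eq:slab} is at most $c_2kwR^{-\sigma}/2$. The lemma follows from \eqref{eq:reflect} and $\nu(\T)\le\lambda w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
By \eqref{eq:degree}, the expected number of isolated vertices in $B_R$ is at most $k\omega_dR^de^{-k\omega_d/2}$. This is less than $1/(2k)$ for large $k$.

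If (ii) fails for $\rho$ and $v$, then $v$ has a neighbor $u$ in $B_\rho$. The expected number of ordered adjacent pairs $(u,v)$ with $x_u\in B_R$ is at most $Ck^2R^d$. Condition on the positions and weights of such a pair, with $x_u\in B_\rho$ and $|x_v|\ge\rho-h$, and write $\nu=\nu_{x_v,w_v}$.

Give each of the other $n-2$ vertices the value $+1$ if it is a neighbor of $v$ outside $B_\rho$, the value $-1$ if it is a neighbor of $v$ inside $B_\rho$, and the value $0$ otherwise. These values are independent. Their sum has variance at most $\nu(\T)$. By Lemma~\ref{lem:margin}, its mean is at least $c_0R^{-\sigma}\nu(\T)$, which exceeds $2$ for large $k$. Property (ii) can fail at $v$ only if the sum is at most $1$. By Bernstein's inequality and \eqref{eq:degree}, this has probability at most $\exp(-c_3kR^{-2\sigma})$ for a constant $c_3>0$.

There are at most $R/h+1$ radii. The probability that (ii) fails is thus at most
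\[
Ck^2R^{d+1+\sigma}\exp(-c_3kR^{-2\sigma}).
\]
If $R^{2\sigma}\le ck/\log k$ and $c$ is small enough, this is less than $1/(2k)$ for large $k$.
\end{proof}

\section{Proof of pinning in dimension one (Proposition~\ref{prop:pin})}\label{sec:pin}
Here $\gamma=\tau-2$ and $\lambda=2k(\tau-1)/(\tau-2)$. All limits are taken as $k\to\infty$, and constants may also depend on $\varepsilon$. Put
\[
W=k^{1/(2\gamma)+\varepsilon/2},\qquad w_0=\sqrt{\log k},\qquad\beta=\sqrt{\lambda w_0}.
\]
Then
\begin{equation}\label{eq:scales}
kW^{-\gamma}=k^{1/2-\gamma\varepsilon/2}\qquad\text{and}\qquad R/W\ge k^{\varepsilon/2}.
\end{equation}
A vertex is \emph{light} if its weight is at most $W$, and \emph{heavy} otherwise.

Everything below depends only on the vertices $u$ with $|x_u|\le R+Ww_u$. Their expected number is at most $Ck(R+W)$, whatever the value of $n$. Since $n$ is sufficiently large, Lemma~\ref{lem:poisson} allows us to replace the vertex set by a Poisson process of intensity $k\,dy\,(\tau-1)w^{-\tau}dw$. We may also assume $\Lambda>4(R+W^2)$. Edges between light vertices near the domain then do not wrap around the torus.

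\subsection{Favorable endpoints}
For $b\in[-R,R]$ and $0\le w\le w_0$, let
\[
H_b(w)=\#\{u\text{ light}:b-ww_u\le x_u\le b\}-\#\{u\text{ light}:b<x_u\le b+ww_u\}.
\]
Call $b$ a \emph{favorable right endpoint} if $H_b(w)\ge\beta$ for all $w\in[1,w_0]$. Favorable left endpoints are defined by reflection.

\begin{lemma}\label{lem:lucky}
A given point is a favorable right endpoint with probability at least $e^{-Cw_0}$.
\end{lemma}
\begin{proof}
As functions of $w$, the two counts in $H_b(w)$ are independent Poisson processes. Each has rate $\frac{\lambda}{2}(1-W^{-\gamma})$, which lies in $[\lambda/4,\lambda/2]$. So $3\beta$ is at most $3\sqrt{2w_0}$ standard deviations of $H_b(1)$. The Berry--Esseen bound gives
\[
\Pr[H_b(1)\ge3\beta]\ge e^{-C'w_0}-O(k^{-1/2})\ge\tfrac12e^{-C'w_0}.
\]
The increments after $w=1$ are independent of $H_b(1)$. By Kolmogorov's inequality,
\[
\Pr\Bigl[\sup_{1\le w\le w_0}|H_b(w)-H_b(1)|>2\beta\Bigr]\le\frac{\lambda w_0}{4\beta^2}=\frac14 .
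\]
The lemma follows.
\end{proof}

Let $\eta=k^{-\varepsilon/4}$. The \emph{right candidates} are the points $R-3jw_0W$, $j=0,1,\ldots$, that lie in $[(1-\eta)R,R]$. The \emph{left candidates} are their reflections. By \eqref{eq:scales}, there are at least $k^{\varepsilon/4}/(3w_0)$ candidates on each side, and there are clearly at most $R$.

Whether a point is favorable depends only on the vertices within distance $w_0W$ of it. These events are therefore independent for distinct candidates. Since $e^{Cw_0}=k^{o(1)}$, with probability tending to $1$ there is a favorable candidate on each side.

\subsection{The firm set}
For a constant $C_1$ to be chosen below, put
\[
g(w)=C_1\Bigl(\sqrt{w\log k/k}+wW^{-\gamma}+w(w/R)^\gamma\Bigr).
\]
For large $k$ we have $g(w)\le w$ on $[1,W]$ and $g(w)\le1$ on $[1,w_0]$.

Given a left candidate $a$ and a right candidate $b$, let $S(a,b)$ consist of
\begin{itemize}
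\item the vertices $v$ with $w_v\le w_0$ and $a\le x_v\le b$, and
\item the vertices $v$ with $w_0<w_v\le W$ and $a+g(w_v)\le x_v\le b-g(w_v)$.
\end{itemize}
Let $X(a,b)$ be the number of light vertices in $[a,b]$ that are not in $S(a,b)$. It is a Poisson variable, and
\begin{align*}
\E[X(a,b)]&\le2k\int_{w_0}^Wg(w)(\tau-1)w^{-\tau}\,dw\\
&\le CC_1\Bigl(\sqrt{k\log k}\;w_0^{3/2-\tau}+kW^{-\gamma}+kR^{-\gamma}\log W\Bigr)=o(\beta).
\end{align*}
In the last step we used \eqref{eq:scales} and the identity $\sqrt{k\log k}\;w_0^{3/2-\tau}=\sqrt{kw_0}\;w_0^{-\gamma}$.

Now let $v$ be a light vertex of weight $w$ at position $x\in[-R,b]$, and put $\delta=b-x$. Define
\begin{align*}
Y(v,b)&=\#\{\text{light neighbors of $v$ at positions}\le b\}-\#\{\text{light neighbors of $v$ at positions}>b\},\\
F(v)&=\#\{\text{neighbors of $v$ that are heavy or at distance more than }R/2\}.
\end{align*}
Given $(x,w)$, the other vertices still form a Poisson process. The neighbors of weight $w'$ are those in $[x-ww',x+ww']$. The part of this interval to the left of $b$ is longer than the part to the right by $2\min\{\delta,ww'\}$. At least half of the intensity is carried by light vertices. A neighbor at distance more than $R/2$ has weight more than $R/(2w)$. Therefore
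\[
\E[Y(v,b)]\ge k\min\{\delta,w\},\qquad
\E[F(v)]\le\lambda w\bigl(W^{-\gamma}+(2w/R)^\gamma\bigr).
\]
Moreover, $Y(v,b)$ is a difference of two independent Poisson variables of total mean at most $\lambda w$.

The expected number of vertices in $[-R,R]$ is $2kR$, and there are at most $R^2$ pairs of candidates. Both numbers are polynomial in $k$, because $R\le k^{2/s}$. We apply Bernstein's inequality and take a union bound, using the Mecke formula. This gives a constant $C_2$, independent of $C_1$, such that with probability tending to $1$ the following hold for all such $v$, $a$ and $b$:
\begin{align}
Y(v,b)&\ge k\min\{\delta,w\}-C_2\sqrt{kw\log k},\label{eq:Y}\\
F(v)&\le C_2\bigl(kwW^{-\gamma}+kw(w/R)^\gamma+\log k\bigr),\label{eq:F}\\
X(a,b)&\le2\E[X(a,b)]+C_2\log k=o(\beta).\label{eq:X}
\end{align}
The reflection of \eqref{eq:Y} holds at the left candidates in the same way.

\subsection{Verification}
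Assume \eqref{eq:Y}--\eqref{eq:X}, choose favorable candidates $a$ and $b$, and let $S=S(a,b)$. We show that every $v\in S$ has more neighbors inside $S$ than outside. By symmetry we may assume that $x=x_v\ge(a+b)/2$. As before, write $w=w_v$ and $\delta=b-x$.

Since $x-a\ge R/2$, all neighbors of $v$ to the left of $a$ are counted by $F(v)$. So are all heavy neighbors. Every other neighbor at a position $\le b$ either lies in $S$ or is counted by $X(a,b)$. Hence
\begin{equation}\label{eq:score}
\deg_S(v)-\deg_{V\setminus S}(v)\ge Y(v,b)-2F(v)-2X(a,b).
\end{equation}

\paragraph*{Case I: $\delta\ge g(w)$.}
By the definition of $S$, this case includes all $v\in S$ with $w>w_0$. As $g(w)\le w$, inequality \eqref{eq:Y} gives
\[
Y(v,b)\ge(C_1-C_2)\sqrt{kw\log k}+C_1kwW^{-\gamma}+C_1kw(w/R)^\gamma .
\]
Take $C_1=2C_2+1$. Both $\log k$ and $\beta$ are $o(\sqrt{k\log k})$. By \eqref{eq:F} and \eqref{eq:X}, the right side of \eqref{eq:score} is therefore positive for large $k$.

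\paragraph*{Case II: $\delta<g(w)$.}
Then $w\le w_0$ and $\delta\le1$. Every light vertex $u\ne v$ with $b-ww_u\le x_u\le b$ is a neighbor of $v$, since
\[
x-ww_u\le x_u\le x+1\le x+ww_u .
\]
Every light neighbor $u$ to the right of $b$ satisfies $x_u\le x+ww_u\le b+ww_u$. As $b$ is favorable,
\[
Y(v,b)\ge H_b(w)-1\ge\beta-1 .
\]
On the other hand, \eqref{eq:scales} and \eqref{eq:F} give $F(v)=o(\sqrt k)$, and \eqref{eq:X} gives $X(a,b)=o(\beta)$. Again the right side of \eqref{eq:score} is positive.

\medskip
Thus $S$ is firm. A vertex of $A\setminus S$ is heavy, or lies within $\eta R$ of one of the points $\pm R$, or is counted by $X(a,b)$. The expected number of vertices of the first two kinds is at most $2kR(W^{1-\tau}+\eta)=o(kR)$. By Markov's inequality and \eqref{eq:X}, $|A\setminus S|=o(kR)$ with probability tending to $1$.\qed

\section{Concluding remark}\label{sec:concl}
We proved that large opinion domains on GIRGs survive majority dynamics under every update order and every tie rule. We also located the critical radius in dimension one.

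The main remaining question is the exponent of the critical radius for $d\ge2$, where our bounds leave the interval $[1/(2s),1/s]$. The argument of Section~\ref{sec:pin} does not extend directly, because a boundary of positive dimension cannot lie at favorable places everywhere. For arbitrary ties, Theorem~\ref{thm:survive}(ii) gives no rate of convergence. Finally, Bierwirth and Lengler~\cite{BL26} also ask about the 3-Majority and 2-Choices dynamics. Under these rules a firm set can change color, so our method does not apply to them.

\appendix
\section{Tools}
\begin{lemma}[Bernstein's inequality; see \cite{BLM13}]
Let $Y$ be a sum of independent variables with values in $[-1,1]$, or a Poisson variable, or a difference of two independent Poisson variables. If the variance of $Y$ is at most $V$, then for all $t>0$,
\[
\Pr[|Y-\E Y|\ge t]\le2\exp\Bigl(-\frac{t^2}{2V+4t/3}\Bigr).
\]
\end{lemma}

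\begin{lemma}[Berry--Esseen and Kolmogorov]
Let $H(t)$ be the difference of two independent Poisson processes of rate $r$. The distribution function of $H(1)/\sqrt{2r}$ differs from the standard normal one by $O(r^{-1/2})$, uniformly. Moreover, $\Pr[\sup_{t\le T}|H(t)|>a]\le2rT/a^2$ for all $a,T>0$.
\end{lemma}

\begin{lemma}[Mecke formula; see \cite{LP17}]
If $\Pi$ is a Poisson process with diffuse intensity $\mu$ and $f\ge0$ is measurable, then
\[
\E\sum_{p\in\Pi}f(p,\Pi\setminus\{p\})=\int\E[f(p,\Pi)]\,d\mu(p).
\]
\end{lemma}

\begin{lemma}[Poisson approximation; see \cite{BHJ92}]\label{lem:poisson}
Let $n$ independent points have a common law $\pi$, and let $\mathcal{R}$ be a measurable set. The points that fall in $\mathcal{R}$ are within total variation distance $\pi(\mathcal{R})$ of a Poisson process on $\mathcal{R}$ with intensity $n\pi$.
\end{lemma}

\end{document}
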